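# On the Corruption Threshold in Location Recovery from Pairwise Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Location recovery asks for $n$ points in $\mathbb R^d$, up to translation and scale, given the directions between some pairs of them. In the standard model, the points are Gaussian, the observed pairs form a random graph $G(n,p)$, and an adversary corrupts a $\tau$ fraction of the directions at every point. In $\mathbb R^3$, the known guarantees for the convex programs ShapeFit and LUD require polynomially large degrees and a vanishing $\tau$.

We show that the threshold for exact recovery is $\tau=1/4$, in every fixed dimension $d\ge2$ and down to the optimal sparsity $p=\Theta(\log n/n)$. Below the threshold, a deterministic algorithm with polynomial-time iterations converges linearly to the true locations. Above it, no estimator can guarantee exact recovery. The algorithm also works on every sufficiently good expander of logarithmic degree, and for every location distribution that gives no mass to lines. We further prove that ShapeFit and LUD tolerate exactly $\tau=\Theta(1/\sqrt{\log n})$ throughout this range of $p$.

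The proofs use the moving-reference argument that Mazumdar and Mukherjee introduced for one-bit compressed sensing.

## 1 Introduction

In location recovery, unknown points $x_1,\dots,x_n\in\mathbb R^d$ are observed through a graph $G=([n],E)$. Each edge carries a unit vector $\gamma_{ij}=-\gamma_{ji}$. On a *clean* edge it equals the true direction

$$g_{ij}\triangleq\frac{x_i-x_j}{\|x_i-x_j\|},$$

and on a *corrupted* edge it is arbitrary. For $d=3$, this is the step of structure from motion that places the cameras once their orientations are known [OVBS17]. Directions are unchanged by translation and positive scaling, so the error of an estimate $y=(y_1,\dots,y_n)$ is

$$\operatorname{err}(y)\triangleq\inf_{r>0,\ b\in\mathbb R^d}\ \max_i\|ry_i+b-x_i\|.$$

The standard model is due to Hand, Lee and Voroninski [HLV18], and we call it the *HLV model*. The points are independent $\mathcal N(0,I_d)$ vectors, and $G\sim G(n,p)$ is independent of them. Write $D=np$. An adversary sees the points and the graph, and corrupts any set of edges containing at most $\tau D$ edges at each vertex. We call this a *$\tau$-corruption*.

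The best-studied estimators are ShapeFit [HLV18] and least unsquared deviations (LUD) [OS15]. With $\widehat P_{ij}=I-\gamma_{ij}\gamma_{ij}^\top$, they are

$$\text{ShapeFit:}\quad\min_y\sum_{ij\in E}\|\widehat P_{ij}(y_i-y_j)\|\quad\text{subject to}\quad\sum_{ij\in E}\langle y_i-y_j,\gamma_{ij}\rangle=1,$$

$$\text{LUD:}\quad\min_y\sum_{ij\in E}\ \min_{\alpha\ge1}\|y_i-y_j-\alpha\gamma_{ij}\|.$$

ShapeFit tolerates a small constant $\tau$ when $p$ is constant and the dimension grows with $n$ [HLV18]. The guarantees in $\mathbb R^3$ are weaker. The table lists those known to us, in our normalization.

| Method | Order of $p$ required | Tolerated $\tau$ |
|---|---|---|
| ShapeFit [HLV18] | $n^{-1/5}\log^{3/5}n$ | $c\,p^4/\log^3n$ |
| LUD [LSZ18] | $n^{-1/3}\log^{1/3}n$ | $c\,p^{4/3}/\log^{9/2}n$ |
| Triangle consistency [LSL25] | $n^{-1/2}\log^{1/2}n$ | $c/\sqrt{\log n}$ |
| ShapeFit and LUD (Theorem 4.4) | $n^{-1}\log n$ | $c/\sqrt{\log n}$, and this order is tight |
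| Algorithm 1 (Theorem 4.2) | $n^{-1}\log n$ | every constant below $1/4$ |

The earlier analyses pass information along triangles of $G$. When $p\ll n^{-1/2}$, a typical edge lies in no triangle, although the graph stays connected down to $p\approx\log n/n$. This leaves two questions. Can adversarial corruptions be corrected on graphs this sparse? How large can $\tau$ be? We answer both with the following algorithm.

> **Algorithm 1.**
>
> **Input:** $G$, the directions $\gamma_{ij}$, the degree parameter $D$, and a horizon $T$.
>
> The constants $R,q,\xi,\kappa,\eta,\theta$ are set in (5). Let $\mathcal L$ be a $\xi$-net of the unit ball of $\mathbb R^d$, contained in that ball, and let $Q=|\mathcal L|$.
>
> Set $y^{(0)}=0$. For $t=0,\dots,T-1$, put $y=y^{(t)}$ and $e_t=Rq^t$, and do the following.
>
> 1. **Propose.** Let $M$ be the $0/1$ matrix indexed by $[n]\times\mathcal L$ in which $M_{(i,a),(j,a')}=1$ exactly when $ij\in E$ and $\|\widehat P_{ij}(y_i+e_ta-y_j-e_ta')\|\le2\xi e_t$. Let $\mathcal V$ be the span of its eigenvectors with eigenvalue at least $\theta D$ in absolute value. For each $\sigma$ in a $\theta D\sqrt n$-net of the ball of radius $2QD\sqrt n$ in $\mathcal V$, form the candidate $y'_i=y_i+e_t\arg\max_{a\in\mathcal L}\sigma_{i,a}$.
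> 2. **Test.** Choose any candidate in which all but $5\eta n$ vertices have at least $3D/4$ incident edges with $\|\widehat P_{ij}(y'_i-y'_j)\|\le6\xi e_t/\kappa$. When $t=0$, also require $\langle y'_i-y'_j,\gamma_{ij}\rangle\ge1/(2\bar R)$ on at least half of the edges, with $\bar R$ as in Section 2.3.
> 3. **Triangulate.** Set $y^{(t+1)}=\operatorname{Tri}(y')$, where $\operatorname{Tri}$ relocates each point from its neighbors (Definition 2.7).
>
> **Return** the result of applying $\operatorname{Tri}$ to $y^{(T)}$ a further $\lceil\log_2n\rceil$ times.

### 1.1 Our Results

**Every corruption level below one quarter can be corrected.** Our main result is an efficient recovery guarantee at logarithmic degree.

**Theorem 1.1** (Informal version of Theorem 4.2). *Fix $d\ge2$ and $\tau<1/4$. In the HLV model with $np\ge C\log n$, the following holds with high probability, simultaneously for every $\tau$-corruption and every $\delta\in(0,1)$. Algorithm 1 reaches error $\delta$ after $O(\log n\log\log n+\log(1/\delta))$ polynomial-time iterations.*

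In particular, the observations determine the locations exactly. The formal statement needs neither Gaussian points nor a random graph.

**Neither condition can be relaxed.** If $np\le(1-c)\log n$, then $G$ has an isolated vertex with high probability. Hence the order of the degree is optimal. The constant $1/4$ is optimal as well.

**Theorem 1.2** (Informal version of Theorem 4.3). *For fixed $\tau>1/4$, every estimator fails at exact recovery with probability at least $1/2-o(1)$ against some adversary, even on the complete graph.*

**The convex programs reach the optimal sparsity but not a constant corruption level.** Our last result shows that the dependence on $p$ in the earlier bounds on $\tau$ is unnecessary, while a logarithmic loss is unavoidable.

**Theorem 1.3** (Informal version of Theorem 4.4). *In the HLV model with $np\ge C\log n$, ShapeFit and LUD correct every $\tau$-corruption with $\tau\le c/\sqrt{\log n}$. Both fail on some corruption with $\tau=C/\sqrt{\log n}$.*

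## 2 Preliminaries

### 2.1 Notation

Norms are Euclidean for vectors and spectral for matrices, unless marked otherwise. We write $N(i)$ for the neighbors of $i$ and $A$ for the adjacency matrix of $G$, and we set $A(S,S')=\mathbf 1_S^\top A\mathbf 1_{S'}$. Let

$$P_{ij}=I-g_{ij}g_{ij}^\top,\qquad\rho_i=1+\|x_i\|,\qquad\rho=\max_i\rho_i.$$

The projection $P_{ij}$ is defined for every pair $i\ne j$, and it equals $\widehat P_{ij}$ on clean edges.

A *homothety* is a map $h(z)=rz+b$ with $r\in\mathbb R$ and $b\in\mathbb R^d$. Since we allow $r\le0$, these maps form a vector space, which we give the norm $|h|=|r|+\|b\|$. We repeatedly use the identity

$$P_{ij}h(x_i)=P_{ij}h(x_j).$$

A configuration $y$ is *$(e,\beta)$-close to $h$* if $\|y_i-h(x_i)\|\le e$ for all but $\beta n$ vertices. The remaining vertices are *exceptional*.

Running times count arithmetic operations on reals, with symmetric eigendecomposition as a polynomial-time primitive.

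### 2.2 Deterministic Tools

**Lemma 2.1** (Two lines determine a point). *Let $P,P'$ project orthogonally onto $g^\perp,g'^\perp$, where $g,g'$ are unit vectors with $\|P'g\|\ge\kappa>0$. If $\|Pw\|\le a$ and $\|P'w\|\le a$, then $\|w\|\le3a/\kappa$.*

*Proof.* Write $w=\alpha g+Pw$. Applying $P'$ gives $|\alpha|\kappa\le2a$. Hence $\|w\|\le2a/\kappa+a$. ∎

We call $G$ a *$(D,\lambda)$-expander* if all its degrees lie in $[(1-\lambda)D,(1+\lambda)D]$ and $\|A-\frac Dn\mathbf 1\mathbf 1^\top\|\le\lambda D$. We always assume $\lambda\le1/200$. Applying the spectral bound to indicator vectors gives, for all vertex sets $S,S'$ and all $\beta>0$,

$$A(S,S')\le\tfrac Dn|S||S'|+\lambda D\sqrt{|S||S'|},\tag{1}$$

$$\#\{i:\ |N(i)\cap S|>(|S|/n+\beta)D\}\le\lambda^2|S|/\beta^2.\tag{2}$$

The next lemma is a form of the local-to-global correlation argument of [BRS11]. A bound of this kind for label-extended graphs appears in [AHRS25]. We include a proof.

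**Lemma 2.2** (Few large eigenvalues). *Let $G$ be a $(D,\lambda)$-expander. Let $M$ be a symmetric matrix with entries in $[0,1]$, whose $Q\times Q$ blocks $M_{ij}$ vanish unless $ij\in E$. Then $\|M\|\le2QD$. If $\lambda\le\theta^2/(4Q^2)$, at most $8Q^2/\theta^2$ eigenvalues of $M$ have absolute value at least $\theta D$.*

*Proof.* The norm is at most the largest row sum.

Let the $k$ columns of $V$ be orthonormal eigenvectors for the large eigenvalues of one sign. Let $V_i$ be the block of rows of vertex $i$. Put $s_i=\|V_i\|_F$ and $Z_i=V_i^\top V_i/s_i$, with $Z_i=0$ if $s_i=0$. Then

$$\sum_is_i^2=k,\qquad\|Z_i\|_F\le s_i,\qquad\|V_iV_j^\top\|_F^2=s_is_j\langle Z_i,Z_j\rangle.$$

For $\|Y\|_F=1$, we have $\sum_i\langle Z_i,Y\rangle\le\sum_i\|V_iY\|_F\le\sqrt n\,\|VY\|_F=\sqrt n$. Thus $\|\sum_iZ_i\|_F^2\le n$.

Since $\theta Dk\le|\langle M,VV^\top\rangle|\le Q\sum_{i,j}A_{ij}\|V_iV_j^\top\|_F$, Cauchy–Schwarz gives

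$$(\theta Dk)^2\le Q^2\Big(\sum_{i,j}A_{ij}s_is_j\Big)\Big(\sum_{i,j}A_{ij}\langle Z_i,Z_j\rangle\Big)\le Q^2\cdot2Dk\cdot(D+\lambda Dk).$$

The assumption on $\lambda$ now yields $k\le4Q^2/\theta^2$. ∎

**Fact 2.3** (Semialgebraic regularity [FGLNP12, FPS16]). *For every $m$ and $\zeta>0$ there are $k,n_0$ with the following property. Take $n\ge n_0$ points in $\mathbb R^m$ and a symmetric relation on them, defined by one polynomial inequality of degree at most four. The points can be split into at most $k$ parts $V_a$ so that, apart from blocks $V_a\times V_b$ covering at most $\zeta n^2$ ordered pairs in total, the relation holds on all of a block or on none of it.*

By subdividing the parts, we may count all diagonal blocks among the excluded ones.

### 2.3 Random Graph and Sampling Tools

**Fact 2.4** ([LR15, Theorem 5.2]). *There is an absolute constant $C_0$ such that, if $G\sim G(n,p)$ and $D=np\ge\log n$, then $\|A-p\mathbf 1\mathbf 1^\top\|\le C_0\sqrt D$ with probability at least $1-n^{-2}$.*

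Combined with Chernoff's bound for the degrees, this shows that $G(n,p)$ is a $(D,\lambda)$-expander with probability at least $1-1/n$ once $D\ge C(\lambda)\log n$.

Let $\mu$ be a distribution on $\mathbb R^d$ that gives zero mass to every line. A *tube* of radius $s$ is the set of points within distance $s$ of a line. The supremum $\omega(s)$ of the masses of such tubes tends to zero with $s$. Otherwise, by tightness, a sequence of heavy tubes with shrinking radii would have axes converging to a line of positive mass.

For $\alpha\in(0,1)$, we can therefore fix $R_\alpha\ge1$ with

$$\mu\{z:\|z\|>R_\alpha\}+\omega(1/R_\alpha)\le\alpha/2.$$

Set $\bar R=R_{1/5}$ and $\kappa_i=1/(\bar R^2\rho_i)$.

Call the locations *$\lambda$-regular* if they are distinct and the following holds for $U=[n]$ and for every $U=N(i)$: the empirical distribution of $(x_j)_{j\in U}$ is within $\lambda$ of $\mu$ on every ball and every tube.

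**Lemma 2.5** (Random locations are regular). *Let $G$ be a fixed $(D,\lambda)$-expander with $D\ge C(\lambda,d)\log n$. Independent samples $x_1,\dots,x_n\sim\mu$ are $\lambda$-regular with probability at least $1-1/n$.*

*Proof.* Balls and tubes are sublevel sets of quadratics, so they have finite VC dimension $v=v(d)$. By the Vapnik–Chervonenkis inequality [DGL96, Theorem 12.5], a fixed $U$ fails with probability at most $8(|U|+1)^v\exp(-\lambda^2|U|/32)$. Take a union bound over the $n+1$ sets, each of size at least $0.99D$. The points are almost surely distinct because $\mu$ has no atoms. ∎

**Lemma 2.6** (Regular locations are spread out). *Let $G$ be a $(D,\lambda)$-expander with $\lambda$-regular locations. Let $\alpha\ge4\lambda$, and let $U$ be $[n]$ or a neighborhood.*

- *(a) For every line $\ell$, all but $\alpha|U|$ vertices $j\in U$ have $\|x_j\|\le R_\alpha$ and $\operatorname{dist}(x_j,\ell)>1/R_\alpha$.*
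- *(b) For every vertex $i$ and vector $w$, all but $\alpha|U|$ vertices $j\in U$ have $j\ne i$ and $\|P_{ij}w\|\ge\|w\|/(R_\alpha^2\rho_i)$. In particular, fewer than $D/4$ neighbors of $i$ violate $\|P_{ij}w\|\ge\kappa_i\|w\|$.*
- *(c) For every homothety $h$, all but $\alpha n$ vertices have $\|h(x_j)\|\ge|h|/(3R_\alpha^2)$.*

*Proof.* In (a), the excluded fraction is at most $\alpha/2+2\lambda$.

For (b), apply (a) to a line $\ell$ through $x_i$ parallel to $w$, and use $\|P_{ij}w\|=\|w\|\operatorname{dist}(x_j,\ell)/\|x_i-x_j\|$. The last sentence is the case $\alpha=1/5$.

For (c), suppose first that $\|b\|\ge2R_\alpha|r|$. Then $\|x_j\|\le R_\alpha$ implies $\|h(x_j)\|\ge\|b\|/2\ge|h|/3$. Otherwise $r\ne0$ and $|h|\le3R_\alpha|r|$. Applying (a) to a line through $-b/r$ gives $\|h(x_j)\|\ge|r|/R_\alpha$. ∎

The triangulation step is a least-quantile fit in the style of [Rou84].

**Definition 2.7** (Triangulation). Given $y$ and a vertex $i$, consider the lines $\ell_j=y_j+\mathbb R\gamma_{ij}$ for $j\in N(i)$. For each nonparallel pair, let $z_{jk}$ minimize $\operatorname{dist}(z,\ell_j)^2+\operatorname{dist}(z,\ell_k)^2$. Define $\operatorname{Tri}(y)_i$ to be a point $z_{jk}$ whose $\lceil2D/3\rceil$-th smallest distance to these lines is least. If there is no such pair, keep $y_i$.

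**Lemma 2.8** (Triangulation shrinks the exceptional set). *In the setting of Lemma 2.6, let $\tau\le1/4$. Suppose $\|y_j-h(x_j)\|\le e$ outside a set $S$ with $|S|\le n/100$. Then all but $10^4\lambda^2|S|$ vertices satisfy*

$$\|\operatorname{Tri}(y)_i-h(x_i)\|\le11e/\kappa_i^2.$$

*Proof.* By (2), all but $10^4\lambda^2|S|$ vertices have at most $0.02D$ neighbors in $S$. Fix such a vertex $i$. Call a neighbor $j$ *reliable* if $j\notin S$ and $ij$ is clean. There are at least $0.72D$ reliable neighbors. For each of them and every $z$,

$$\big|\operatorname{dist}(z,\ell_j)-\|P_{ij}(z-h(x_i))\|\big|\le e.\tag{3}$$

Pick a reliable $j$. Lemma 2.6(b) supplies a reliable $k$ with $\|P_{ik}g_{ij}\|\ge\kappa_i$. The point $h(x_i)$ is within $e$ of both lines, so $z_{jk}$ is within $\sqrt2e$ of both. By (3) and Lemma 2.1, $\|z_{jk}-h(x_i)\|\le9e/\kappa_i$. Hence $z_{jk}$ is within $10e/\kappa_i$ of every reliable line.

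The selected point $z$ is therefore within $10e/\kappa_i$ of at least $2D/3$ lines. More than $D/4$ of these are reliable, since the degree is at most $1.01D$. On each of them, $\|P_{ij}(z-h(x_i))\|\le11e/\kappa_i$. Lemma 2.6(b) finishes the proof. ∎

## 3 Overview of Techniques

**A reference that moves.** Mazumdar and Mukherjee [MM26] analyze binary iterative hard thresholding without normalization. Their measurements contain no scale, so they compare each iterate with the multiple of the target that has the current scale. The error around this reference contracts. The reference itself moves by at most the one-step error, so its scale stays away from zero.

Pairwise directions have the same blindness to scale, and we use the same coupled induction. At time $t$, the reference is a homothety $h_t$ of the true configuration. We show that

$$y^{(t)}\text{ is }(e_t,\eta)\text{-close to }h_t,\qquad e_{t+1}=qe_t,\qquad|h_{t+1}-h_t|\le9\bar R^2e_t.\tag{4}$$

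A fixed reference would not do. The residual test cannot distinguish $h_t(x)$ from a copy dilated by $1+ce_t$, so it certifies no progress toward either one. The danger of a moving reference is collapse, since placing all points together makes every residual zero. By (4), it is enough to exclude collapse in the first round.

**Rigidity from a majority.** In [MM26], the one-step estimate comes from a uniform invertibility property of Gaussian matrices. Its role is played here by Proposition 4.1. If a configuration nearly matches the true direction on more than half of the edges at almost every vertex, then it is close to a homothety. Qualitative minimum-degree conditions of this kind are known in generic rigidity theory [KLM25]. We need a stable version for the given points.

Like [HLV18], we use the rigidity of triangles, but our triangles need not be present in $G$. Matching a direction is a semialgebraic relation. Fact 2.3 and expander mixing therefore transfer the hypothesis from $G$ to the complete graph, where triangles are plentiful.

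This also explains the constant. A candidate that fits three quarters of the observations at a vertex fits more than half of the true directions there, as long as $\tau<1/4$.

**Finding a candidate.** At each scale, a vertex has a bounded number of possible corrections. If its neighbors were already corrected, it could choose its own correction by a vote. The vote counts form a vector $Mz$, where $z$ encodes the unknown corrections. By Lemma 2.2, this vector is close to a known subspace of bounded dimension, so we can guess it. This is the subspace enumeration method from the study of unique games [Kol11, ABS15].

**Why the convex programs lose a logarithm.** The farthest Gaussian point lies at distance about $\sqrt{\log n}$. It sees most of its neighbors inside a cone of angle $O(1/\sqrt{\log n})$. Its clean edges therefore resist radial motion only weakly, and a comparable fraction of corrupted edges can outweigh them. A vote is unaffected, because it counts edges instead of summing their costs.

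## 4 Main Results

### 4.1 Approximate Rigidity

Given $y$ and $\nu\ge0$, say that distinct vertices $i,j$ *agree* if $\|P_{ij}(y_i-y_j)\|\le\nu$.

**Proposition 4.1** (A majority forces a homothety). *Let $0<\varepsilon\le1/100$. There are $K\ge1$, $\lambda_0>0$ and $n_0$, depending only on $\varepsilon$ and $\mu$, with the following property. Let $G$ be a $(D,\lambda)$-expander with $\lambda$-regular locations, where $\lambda\le\lambda_0$ and $n\ge n_0$. For every $y$ and every $\nu\ge0$, if all but $\varepsilon n/8$ vertices agree with at least $(1/2+2\varepsilon)D$ of their neighbors, then $y$ is $(K\nu,\varepsilon/2)$-close to some homothety.*

*Proof.* We invoke Lemma 2.6 for finitely many values of $\alpha$, and take $\lambda_0$ small enough for all of them.

*Step 1: pass to the complete graph.* Let $W$ be the set of vertices that agree with at least $(1/2+\varepsilon)n$ vertices, adjacent or not. Let $S$ consist of the vertices outside $W$ that agree with at least $(1/2+2\varepsilon)D$ neighbors.

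On the points $(x_i,y_i)\in\mathbb R^{2d}$, agreement is the quartic inequality

$$\|y_i-y_j\|^2\|x_i-x_j\|^2-\langle y_i-y_j,x_i-x_j\rangle^2\le\nu^2\|x_i-x_j\|^2.$$

Apply Fact 2.3 with $\zeta=\varepsilon^2/16$, and require $\lambda_0k\le\zeta$. Every agreeing pair lies in an excluded block or in a block where all pairs agree. Sum (1) for $A(S\cap V_a,V_b)$ over these blocks. Since $\sum_{a,b}\sqrt{|V_a||V_b|}\le kn$, we get

$$(\tfrac12+2\varepsilon)D|S|\le\tfrac Dn\big((\tfrac12+\varepsilon)n|S|+\zeta n^2\big)+\lambda Dkn.$$

Thus $|S|\le2\zeta n/\varepsilon=\varepsilon n/8$, and $|W|\ge(1-\varepsilon/4)n$.

Put $R'=R_{\varepsilon/4}$ and $W'=\{i\in W:\|x_i\|\le R'\}$, so that $|W'|\ge(1-\varepsilon/2)n$. Call $(i,j)$ a *base* if $i,j\in W'$ agree and $\|x_i-x_j\|\ge1/R'$. By Lemma 2.6(a), applied to a line through $x_i$, each $i\in W'$ forms a base with at least $n/2$ vertices $j$.

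*Step 2: each base predicts many points.* For a base $(i,j)$, define

$$h_{ij}(z)=y_i+\frac{\langle y_i-y_j,g_{ij}\rangle}{\|x_i-x_j\|}(z-x_i).$$

Then $h_{ij}(x_i)=y_i$ and $\|h_{ij}(x_j)-y_j\|\le\nu$.

At least $2\varepsilon n$ vertices $l$ agree with both $i$ and $j$. By Lemma 2.6(a), at least $\varepsilon n$ of them have $\|x_l\|\le R'$ and lie farther than $1/R'$ from the line through $x_i,x_j$. For such an $l$, twice the area of the triangle $x_ix_jx_l$ is at least $1/R'^2$. Hence the sine of its angle at $x_l$ is at least $1/(4R'^4)$.

The vector $w=y_l-h_{ij}(x_l)$ satisfies $\|P_{li}w\|\le\nu$ and $\|P_{lj}w\|\le2\nu$. Lemma 2.1 gives $\|w\|\le K_1\nu$ with $K_1=24R'^4$. Writing

$$\Phi(h)=\{l:\|y_l-h(x_l)\|\le K_1\nu\},$$

we have shown that $|\Phi(h_{ij})|\ge\varepsilon n$.

*Step 3: there are few distinct predictions.* Let $m=\lceil2/\varepsilon\rceil$, $\alpha=1/m^2$ and $K_2=3R_\alpha^2$. Call $h,h'$ *separated* if $|h-h'|>2K_1K_2\nu$. In that case, Lemma 2.6(c) gives $|\Phi(h)\cap\Phi(h')|\le\alpha n$.

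If $m$ of the maps $h_{ij}$ were pairwise separated, their sets $\Phi$ would cover at least $m\varepsilon n-\binom m2\alpha n>n$ vertices. A maximal separated subfamily $\mathcal H$ therefore has fewer than $m$ members.

Each $h_{ij}$ is within $2K_1K_2\nu$ of some $\bar h_{ij}\in\mathcal H$. With $K_3=1+2K_1K_2R'$, it follows that

$$\|\bar h_{ij}(x_i)-y_i\|\le K_3\nu,\qquad\|\bar h_{ij}(x_j)-y_j\|\le K_3\nu.$$

*Step 4: one prediction fits half of the points.* Apply Lemma 2.6(c) to the pairwise differences of members of $\mathcal H$. This excludes fewer than $n/2$ vertices. Hence some $i\in W'$ satisfies

$$|h-h'|\le K_2\|h(x_i)-h'(x_i)\|\qquad\text{for all }h,h'\in\mathcal H.$$

For this $i$, any two bases $(i,j)$ and $(i,j')$ have $|\bar h_{ij}-\bar h_{ij'}|\le2K_2K_3\nu$. Let $h$ be one of these maps, and let $J$ be the set of vertices that form a base with $i$. Then $|J|\ge n/2$, and $\|y_j-h(x_j)\|\le K_4\nu$ on $J$, where $K_4=K_3+2K_2K_3R'$.

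*Step 5: it fits all of $W'$.* Let $l\in W'$ and $w=y_l-h(x_l)$. The vertex $l$ agrees with at least $\varepsilon n$ members $j$ of $J$, and each gives $\|P_{lj}w\|\le(1+K_4)\nu$. By Lemma 2.6(b), one of them has $\|P_{lj}w\|\ge\|w\|/(2R'^3)$. The claim follows with $K=2R'^3(1+K_4)$. ∎

### 4.2 Recovery Below the Threshold

**Theorem 4.2** (Uniform linear convergence). *Let $d\ge2$, let $\mu$ give zero mass to every line in $\mathbb R^d$, and let $0\le\tau<1/4$. There are $\lambda,C>0$, depending only on $\mu$ and $\tau$, such that the following holds.*

*Let $G$ be a fixed $(D,\lambda)$-expander on $n\ge2$ vertices with $D\ge C\log n$, and let $x_1,\dots,x_n\sim\mu$ be independent. With probability at least $1-1/n$, for every $\tau$-corruption and every $\delta\in(0,1)$, Algorithm 1 returns $\widehat y$ with $\operatorname{err}(\widehat y)\le\delta$ whenever*

$$T\ge C\big(\log n\,\log(2\rho)+\log(1/\delta)\big).$$

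*The running time is at most $CT\cdot n^{O(1)}$, with an absolute exponent. In the HLV model with $np\ge C\log n$, the conclusion holds with probability at least $1-2/n$.*

For Gaussian points, $\rho=O(\sqrt{\log n})$ with high probability, which gives Theorem 1.1.

*Proof.* Set $\varepsilon=\min\{(1/4-\tau)/2,\ 1/100\}$, and take $K$ from Proposition 4.1. Define

$$\eta=\frac\varepsilon{40},\quad\theta=\frac{\sqrt\eta}{20},\quad R=R_{\eta/2},\quad\kappa=\frac1{\bar R^2(1+R)},\quad q=\frac1{300R^2\bar R^3},\quad\xi=\frac{q\kappa^3}{66K}.\tag{5}$$

These determine $Q$. Let $\lambda=\min\{\lambda_0,\ \eta/200,\ \theta^2/(4Q^2)\}$. Take $C$ large enough for Lemma 2.5. Since $C\log n\le D\le2n$, a large $C$ also ensures $n\ge n_0$.

We work on the event that the locations are $\lambda$-regular, after which no randomness is used. At most $\eta n/2$ vertices have $\|x_i\|>R$, and all the others have $\kappa_i\ge\kappa$.

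We prove (4) by induction. At $t=0$, the configuration $y^{(0)}=0$ is $(R,\eta)$-close to $h_0=\mathrm{id}$. Now suppose that $y=y^{(t)}$ is $(e,\eta)$-close to $h=h_t$, where $e=e_t$. Let $S$ be its exceptional set.

*Some candidate is accurate.* For $j\notin S$, choose $a_j\in\mathcal L$ with $\|y_j+ea_j-h(x_j)\|\le\xi e$. Let $z$ be the indicator vector of $\{(j,a_j):j\notin S\}$, so that $\|z\|\le\sqrt n$.

By Lemma 2.2, $\|Mz\|\le2QD\sqrt n$. The component of $Mz$ orthogonal to $\mathcal V$ has norm at most $\theta D\sqrt n$. Hence some net point $\sigma$ satisfies $\|\sigma-Mz\|\le2\theta D\sqrt n$. Let $y'$ be the corresponding candidate.

Let $S'$ be the union of the following four sets, each of size at most $\eta n$:

- the set $S$;
- the vertices with $\|x_i\|>R$;
- the vertices with more than $2\eta D$ neighbors in $S$, counted by (2);
- the vertices with $|\sigma_{i,a}-(Mz)_{i,a}|>D/10$ for some $a$, of which there are at most $400\theta^2n$.

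Fix $i\notin S'$. Every clean edge from $i$ to a vertex outside $S$ contributes to $(Mz)_{i,a_i}$, so $(Mz)_{i,a_i}\ge0.72D$. The label $a$ that maximizes $\sigma_{i,a}$ therefore has $(Mz)_{i,a}\ge0.52D$. At least $0.27D$ of the edges counted there are clean, and each of them gives $\|P_{ij}(y_i'-h(x_i))\|\le3\xi e$. By Lemma 2.6(b),

$$\|y'_i-h(x_i)\|\le3\xi e/\kappa\qquad\text{for all }i\notin S'.\tag{6}$$

*This candidate passes the test.* By (2), at most $\eta n$ vertices have more than $5\eta D$ neighbors in $S'$. Every other vertex outside $S'$ has at least

$$(1-\lambda-\tau-5\eta)D\ge3D/4$$

clean edges to vertices outside $S'$. By (6), these edges have residual at most $6\xi e/\kappa$. So at most $5\eta n$ vertices fail the residual test.

For the extra test at $t=0$, we discard three sets of edges. The corrupted edges number at most $0.26|E|$. The edges of length at most $1/\bar R$ number at most $|E|/5$, by Lemma 2.6(a). The edges meeting $S'$ number at most $0.01|E|$. More than half of the edges remain, and on each of them (6) gives

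$$\langle y'_i-y'_j,\gamma_{ij}\rangle\ge1/\bar R-e_1\ge1/(2\bar R).$$

*Every candidate that passes makes progress.* Now let $y'$ be the candidate that the algorithm chooses. Put $\nu=6\xi e/\kappa$. All but $5\eta n=\varepsilon n/8$ vertices agree with at least

$$(3/4-\tau)D\ge(1/2+2\varepsilon)D$$

neighbors. By Proposition 4.1, $y'$ is $(K\nu,\varepsilon/2)$-close to a homothety. We take this homothety as the new reference $h_{t+1}$.

By Lemma 2.8, all but $\eta n/2$ vertices have error at most $11K\nu/\kappa_i^2$ after triangulation. Discard also the vertices with $\|x_i\|>R$. Since $11K\nu/\kappa^2=qe$, the iterate $y^{(t+1)}$ is $(e_{t+1},\eta)$-close to $h_{t+1}$.

*The reference moves little.* We have $\|y_i'-y_i\|\le e$ for all $i$, and $K\nu\le qe\le e$. Hence $\|h_{t+1}(x_i)-h_t(x_i)\|\le3e$ on at least $0.99n$ vertices. Lemma 2.6(c) with $\alpha=1/5$ gives $|h_{t+1}-h_t|\le9\bar R^2e$. This proves (4).

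*The reference does not collapse.* Write $h_t(z)=r_tz+b_t$. In the first round, at least half of the edges pass the extra test. At most $0.26|E|$ edges are corrupted. At most $0.02|E|$ edges meet a vertex that is exceptional for $y'$ or has $\|x_i\|>R$. Some passing edge avoids both sets, and it gives

$$r_1\|x_i-x_j\|\ge\frac1{2\bar R}-2e_1\ge\frac1{4\bar R},\qquad\|x_i-x_j\|\le2R.$$

Thus $r_1\ge1/(8R\bar R)$. Summing the drift in (4), we obtain for all $t\ge1$

$$r_t\ge r_1-9\bar R^2\sum_{j\ge1}e_j\ge\frac1{8R\bar R}-18\bar R^2qR\ge\frac1{16R\bar R}.$$

*The last vertices.* By Lemma 2.8, each final triangulation at least halves the exceptional set. It multiplies the error bound by at most $11\bar R^4\rho^2$. After $\lceil\log_2n\rceil$ rounds no exceptional vertex remains. Applying $h_T^{-1}$ to the output gives

$$\operatorname{err}(\widehat y)\le16R^2\bar R\,(11\bar R^4\rho^2)^{\lceil\log_2n\rceil}q^T,$$

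which is at most $\delta$ for the stated horizon.

Finally, Lemma 2.2 gives $\dim\mathcal V\le8Q^2/\theta^2$. The net can therefore be taken to be a grid whose size depends only on $\mu$ and $\tau$. Each round uses one eigendecomposition of order $Qn$, a bounded number of tests, and $O(nD^3)$ operations for triangulation. The statement for the HLV model follows from Fact 2.4 and the remark after it. ∎

### 4.3 No Exact Recovery Above the Threshold

The obstruction is a two-cluster ambiguity, of a kind familiar from synchronization problems. The constant $1/4$ also appears in the guarantee of [ML23] for planar rotations.

**Theorem 4.3** (Two configurations explain the same data). *Fix $\tau>1/4$, and consider the HLV model with $np\ge C(\tau)\log n$. For every estimator $\widehat y$, there is an adversary producing $\tau$-corruptions for which*

$$\mathbb P[\operatorname{err}(\widehat y)=0]\le1/2+o(1).$$

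*Proof.* Let $S=\{1,\dots,\lfloor n/2\rfloor\}$. Obtain $x'$ from $x$ by translating the points in $S$ by a fixed vector of length $1/n$. Edges on the same side of the cut have the same direction in $x$ and $x'$. The two configurations are not homothetic, because a homothety that fixes two distinct points is the identity.

Color each crossing edge red or blue by a fair coin. Report the direction from $x$ on red edges and the direction from $x'$ on blue edges. Each red or blue degree is binomial with mean at most $(1/4+o(1))D$. By Chernoff's bound, all of them are at most $\tau D$ with probability $1-o(1)$. On this event, the data are a $\tau$-corruption of both configurations.

The first adversary treats the true locations as $x$. The second treats them as $x'$, and computes $x$ by translating back. Either adversary corrupts nothing if the coloring exceeds the budget.

The laws of the pair $(x,x')$ in the two experiments differ by at most $n^{-1/2}$ in total variation, since the Gaussian mean is shifted by at most that distance. No output is exact for both $x$ and $x'$. The two success probabilities therefore sum to at most $1+o(1)$. ∎

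### 4.4 The Convex Programs

**Theorem 4.4** (The breakdown level of ShapeFit and LUD). *For each $d\ge2$ there are $c,C>0$ such that, in the HLV model with $np\ge C\log n$, both statements below hold with probability $1-o(1)$.*

1. *For every $\tau$-corruption with $\tau\le c/\sqrt{\log n}$, both programs attain their minima, and every minimizer has the form $y_i=rx_i+b$ with $r>0$.*
2. *For $\tau=C/\sqrt{\log n}$, there is a $\tau$-corruption for which neither program has a minimizer of this form.*

*Proof.* See Appendix A.1. It converts Proposition 4.1 into a weighted $\ell_1$ inequality. Each feasible point is then compared with the multiple of $x$ that this inequality selects. ∎

## 5 Discussion

Theorems 4.2 and 4.3 determine the corruption threshold of the HLV model, apart from the endpoint $\tau=1/4$. They also show that requiring polynomial time does not lower it. The lower bound concerns exact recovery, and it does not exclude approximate recovery or list recovery at larger $\tau$.

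Algorithm 1 is not a practical method. Its number of candidates is independent of $n$, but it is very large. Theorem 4.4 suggests what a practical substitute must do: it must give less weight to large residuals than ShapeFit and LUD do. Whether a simple reweighting scheme reaches $1/4$ is open.

We have assumed that clean directions are exact. Optimal error bounds under additional small noise remain to be found, as does the best constant in the condition $np\ge C\log n$.

## A.1 Deferred proofs: the convex programs

We work in the HLV model with $D\ge C\log n$ and $C$ sufficiently large. All constants depend only on $d$.

By Fact 2.4 and Gaussian concentration, there is a constant $C_1$, which does not grow with $C$, such that with probability $1-o(1)$,

$$\|A-p\mathbf 1\mathbf 1^\top\|\le C_1\sqrt D,\qquad1+\sqrt{\log n}\le\rho\le C_1\sqrt{\log n},$$

$$\sum_i\rho_i^2\le C_1n,\qquad\max_i\sum_{j\in N(i)}\rho_j\le C_1D.$$

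We assume these bounds. We also assume that $G$ is a $(D,\lambda)$-expander with $\lambda$-regular locations, for a sufficiently small constant $\lambda$. Define

$$\mathcal E(y)=\sum_{ij\in E}\|P_{ij}(y_i-y_j)\|,\qquad\|\Delta\|_*=D\sum_i\frac{\|\Delta_i\|}{\rho_i}.$$

**Lemma A.1** (Weighted $\ell_1$ rigidity). *There is $c_1\in(0,1]$ such that every configuration can be written as $y_i=rx_i+b+\Delta_i$ with*

$$\mathcal E(y)=\mathcal E(\Delta)\ge c_1\|\Delta\|_*.$$

*Proof.* Let $c_0=1/(2\bar R^2)$, and fix $\varepsilon\le1/100$ with $\sqrt{C_1\varepsilon}\le c_0/4$. Put $\nu=40\mathcal E(y)/(\varepsilon Dn)$.

A vertex with fewer than $(1/2+2\varepsilon)D$ agreeing neighbors has at least $0.4D$ edges with residual above $\nu$. There are therefore at most $\varepsilon n/8$ such vertices, and none if $\mathcal E(y)=0$. Proposition 4.1 supplies a homothety $h$.

Set $\Delta_i=y_i-h(x_i)$ and $S_u=\{i:\|\Delta_i\|>u\}$. Then $|S_u|\le\varepsilon n$ for $u\ge K\nu$. The reverse triangle inequality gives

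$$\|P_{ij}(\Delta_i-\Delta_j)\|\ge\|P_{ij}\Delta_i\|+\|P_{ij}\Delta_j\|-2\min\{\|\Delta_i\|,\|\Delta_j\|\}.$$

Summing over the edges and using Lemma 2.6(b), we get

$$\mathcal E(\Delta)\ge c_0\|\Delta\|_*-\int_0^\infty A(S_u,S_u)\,du.\tag{7}$$

The range $u<K\nu$ contributes at most $2DnK\nu=80K\mathcal E(y)/\varepsilon$ to the integral.

For the remaining range, put $w(S)=\sum_{i\in S}1/\rho_i$. Two applications of Cauchy–Schwarz give

$$|S|^2\le w(S)\sum_{i\in S}\rho_i\le w(S)\sqrt{C_1n|S|}.$$

Also $|S|\le\rho\,w(S)$. So if $|S|\le\varepsilon n$ and $C$ is large,

$$A(S,S)\le\frac Dn|S|^2+C_1\sqrt D|S|\le\Big(\sqrt{C_1\varepsilon}+\frac{C_1\rho}{\sqrt D}\Big)Dw(S)\le\frac{c_0}2Dw(S).$$

Since $\int_0^\infty Dw(S_u)\,du=\|\Delta\|_*$, inequality (7) becomes $(1+80K/\varepsilon)\mathcal E(y)\ge c_0\|\Delta\|_*/2$. ∎

**Lemma A.2** (Short edges). *There are $s\in(0,1]$ and $c_2>0$ such that the following hold with probability $1-o(1)$. Call an edge short if $\|x_i-x_j\|\le s$. Every vertex $i$ meets at most $c_1D/(4\rho_i)$ short edges. The edges of length at most $s/2$ have total length at least $c_2Dn$.*

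*Proof.* Conditionally on $x_i$, the number of short edges at $i$ is binomial. Its mean is at most $C_2Ds^d\exp(-2\rho_i)$, by the decay of the Gaussian density. Put $k=c_1D/(4\rho_i)$. For small enough $s$, Chernoff's bound shows that the count reaches $k$ with probability at most

$$\big(12C_2s^d\rho_i\exp(-2\rho_i)/c_1\big)^k\le\exp(-\rho_ik)=\exp(-c_1D/4).$$

A union bound proves the first claim.

By the law of large numbers for pairs, a constant fraction of all pairs have distance in $[s/4,s/2]$. Each is an edge independently with probability $p$, so Chernoff's bound proves the second claim. ∎

*Proof of Theorem 4.4.* Let $B$ be the set of corrupted edges. We will use the bounds

$$\Lambda\triangleq\sum_{ij\in B}\|x_i-x_j\|\le C_1\tau Dn,\qquad\sum_{ij\in B}\|\Delta_i-\Delta_j\|\le\tau\rho\|\Delta\|_*.\tag{8}$$

In both parts of the theorem $\tau\to0$, so we may assume $\Lambda\le c_2Dn/4$. In the first part, $\tau\rho\le cC_1$, which is as small as we wish.

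*ShapeFit succeeds.* Let $F$ be the ShapeFit objective, and let $L$ be its constraint functional. Then

$$F(x)\le\Lambda,\qquad L(x)\ge c_2Dn-2\Lambda\ge c_2Dn/2.$$

By homogeneity, we may rescale the constraint to $L(y)=L(x)$. Decompose a feasible $y$ as in Lemma A.1. The constraint limits how far the reference scale can be from one:

$$|r-1|\,L(x)=|L(\Delta)|\le2\rho\|\Delta\|_*.$$

Clean edges cost $\|P_{ij}(\Delta_i-\Delta_j)\|$. On corrupted edges, we compare $y$ with $rx$. Using (8),

$$F(y)\ge|r|F(x)+\mathcal E(\Delta)-2\tau\rho\|\Delta\|_*\ge F(x)+\Big(c_1-2\tau\rho-\frac{4C_1}{c_2}\tau\rho\Big)\|\Delta\|_*.$$

For small $c$, this exceeds $F(x)$ unless $\Delta=0$. In that case the constraint forces $r=1$.

*LUD succeeds.* Let $H$ be the LUD objective. As in [LSZ18], we first optimize the scale of the true configuration. Put $f(r)=H(rx)$.

A clean edge contributes $(1-r\|x_i-x_j\|)_+$ to $f$. A corrupted edge contributes a function with Lipschitz constant $\|x_i-x_j\|$. By Lemma A.2, the slope of $f$ on $(-\infty,2/s)$ is at most $-c_2Dn+2\Lambda<0$. As $r\to\infty$, each term either vanishes eventually or tends to infinity. Hence $f$ attains its minimum, and every minimizer is at least $2/s$. Fix a minimizer $r^\star$.

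Suppose that $H(y)\le f(r^\star)$, and decompose $y$ as in Lemma A.1. For small $t>0$, consider

$$y(t)=(1-t)r^\star x+ty=r(t)x+tb+t\Delta,\qquad r(t)=(1-t)r^\star+tr\ge1/s.$$

A clean edge that is not short costs zero at $r(t)x$, and at least $t\|P_{ij}(\Delta_i-\Delta_j)\|$ at $y(t)$. The cost of any other edge differs between these two configurations by at most $t\|\Delta_i-\Delta_j\|$. By Lemma A.2 and (8),

$$H(y(t))\ge f(r(t))+t\Big(c_1-2\cdot\frac{c_1}4-2\tau\rho\Big)\|\Delta\|_*\ge f(r^\star)+\frac{tc_1}4\|\Delta\|_*.$$

Convexity gives $H(y(t))\le f(r^\star)$, so $\Delta=0$. Thus $y=rx+b$ where $r$ minimizes $f$, and in particular $r>0$. This proves the first part.

*Both programs fail.* Let $\tau=C/\sqrt{\log n}$, and let $i$ maximize $\|x_i\|$. Put $u=x_i/\|x_i\|$. Choose a unit vector $g$ at angle $\pi/4$ to $u$, and let $P=I-gg^\top$.

By Lemma 2.6(a), we can choose $\lfloor\tau D\rfloor$ neighbors $j$ of $i$ with $\|x_j\|\le\bar R$. Set $\gamma_{ij}=g$ on these edges, and leave all other edges clean.

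Start from $rx$ with $r>0$, and move point $i$ in the direction $-u$ at unit speed. Since $P_{ij}x_i=P_{ij}x_j$, the ShapeFit cost of the clean edges grows at rate at most

$$\sum_{j\in N(i)}\|P_{ij}u\|\le\sum_{j\in N(i)}\frac{\|x_j\|}{\|x_i\|}\le\frac{C_1D}{\sqrt{\log n}}.$$

The cost of each corrupted edge changes at rate

$$-\frac{\langle Pu,P(x_i-x_j)\rangle}{\|P(x_i-x_j)\|}=-\frac1{\sqrt2}+o(1).$$

For large $C$, the one-sided derivative of $F$ therefore satisfies $F'\le-\tau D/4$.

For ShapeFit, take $r=1$. We have $|L'|\le2D$ and $F(x)\le\Lambda\le2\tau D\rho$, so $F(x)|L'|/L(x)=o(\tau D)$. The ratio $F/L$ thus strictly decreases. After rescaling to meet the constraint, we obtain a feasible point that is better than the true configuration.

For LUD, a minimizer of the form $rx+b$ must have $r\ge2/s$. Near such a configuration, the LUD and ShapeFit costs coincide on the corrupted edges and on the clean edges that are not short. By Lemma A.2, the short edges at $i$ add at most $D/\sqrt{\log n}$ to the derivative. Hence $H'\le-\tau D/4+D/\sqrt{\log n}<0$, and $rx+b$ is not a minimizer. ∎
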